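# Familywise error control under arbitrary response-adaptive randomization, at a rate-optimal cost in power

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a response-adaptive trial each allocation depends on earlier outcomes, and standard tests need not keep their level. Robertson and Wason (2019) obtained strong familywise error control for fully sequential multi-armed trials. They assumed normal outcomes with known variance, a fixed allocation to the control, and a rule that ignores the control data. We remove all of these conditions. Our test controls the error rate in finite samples under every allocation rule, known or not, and for every outcome model that has a valid fixed-sample test. We also determine the cost of this guarantee for normal outcomes with unknown variance. If the allocation probabilities settle at the usual square-root rate, the power in a trial of $n$ patients is within $O(n^{-1}\log n)$ of that of the best test tailored to the rule. This amounts to losing $O(\log n)$ patients. No test that is valid under all rules can improve on this order.

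## 1 Introduction

Response-adaptive randomization uses the outcomes seen so far to decide how the next patient is allocated. It can place more patients on the better treatments, or steer a trial towards an efficient allocation. However, the sample size on each arm then depends on the outcomes, and the usual test statistics lose their null distributions. This matters for confirmatory multi-armed trials, which are often expected to control the familywise error rate (FWER) in the strong sense. The review by Robertson et al. (2023) points to the need for finite-sample methods that sacrifice less power.

Gutjahr et al. (2011) gave a solution for two-stage designs, and Robertson and Wason (2019) treated fully sequential designs. The main theorem of the latter paper reweights the $z$-statistic patient by patient, so that it is exactly normal under the null hypothesis. It requires normal outcomes with known variance, a fixed control allocation, and a rule that does not use the control data. The extension to an adaptive control allocation requires block randomization and can fail to produce real weights. Power was studied by simulation, and the loss could be large even under fixed unequal randomization. Glimm and Robertson (2023) obtained non-negative weights and better simulated power, for block randomization with a fixed control allocation.

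Other finite-sample methods rely on knowing the rule. They include randomization tests (Simon and Simon, 2011), exact tests for binary outcomes (Baas et al., 2025) and certified simulation (Besendorfer et al., 2026). The weighted statistics of Zhang et al. (2020) and Hadad et al. (2021) are justified asymptotically. So are the tests of Imbens et al. (2026), which compare arm means with known thresholds. Anytime-valid tests (Ramdas et al., 2023) allow any rule, but pay for uniformity over time with larger critical values. Chen and Andrews (2023) show that inference conditional on an unrestricted batched design cannot improve on using the last batch alone.

In this paper we prove three main results.

1. Strong FWER control is possible in finite samples with no condition on the allocation rule. This includes composite null hypotheses, unknown variances and binary outcomes (Theorem 2.2).
2. For normal outcomes and a class of rules that we call regular, the cost is $O(\log n)$ patients, even relative to a test that knows the rule and the variance (Theorem 3.2).
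3. Every test that is valid under all rules incurs a cost of at least this order (Theorem 3.3).

The procedure is an inverse normal combination test (Lehmacher and Wassmer, 1999), with weights that may be chosen recursively (Fisher, 1998; Brannath et al., 2002). The new ingredient is the definition of the stages, which are quotas on each arm and overlap in calendar time. Separating stages by patient rather than by date is familiar from adaptive survival trials (Jenkins et al., 2011). The independence of the outcome sequences on different arms is used by Melfi and Page (2000).

Section 2 presents the test and its error control. Section 3 gives the results on power, and Section 4 is a discussion. The proofs are in the Appendices.

## 2 Fully sequential trials with an unrestricted allocation rule

### 2.1 Trial setting

A trial with $n$ patients compares $h\ge2$ experimental treatments with a control, labelled $0$. Patient $k$ receives arm $a_k$ and has outcome $X_k$. Given the earlier data and $a_k=i$, the outcome has distribution $F_i$. Let $n_i(k)$ be the number of the first $k$ patients who receive arm $i$.

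A *rule* specifies the conditional probabilities $\pi_k=(\pi_{k0},\dots,\pi_{kh})$ of $a_k$ as measurable functions of the earlier allocations and outcomes. The probabilities may equal $0$ or $1$, and may depend on the control data. Burn-in periods, block randomization, fixed control allocations and the dropping of arms are all special cases.

In the *normal model*, $F_i=N(\mu_i,\sigma^2)$. We then write $\theta=(\mu_0,\dots,\mu_h,\sigma)$ and $\delta_i=\mu_i-\mu_0$. Throughout, $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

### 2.2 Hypothesis testing

Let $H_i$ be a null hypothesis about $(F_0,F_i)$, and let $H_I=\bigcap_{i\in I}H_i$. In the normal model we take $H_i:\delta_i\le0$. We call a test *universal* if it has level $\alpha$ under every rule.

We assume that a fixed-sample test of $H_I$ is available. That is, for independent samples of any given sizes from the arms in $I\cup\{0\}$, we have a $p$-value with $\mathrm{pr}(p\le x)\le x$ under $H_I$. It may equal $1$ when the samples are too small. Examples are the one-sided $t$-test, Dunnett's test and, for binary outcomes, Fisher's exact test.

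### 2.3 Exact normality cannot be retained

One might hope to extend the theorem of Robertson and Wason as it stands, with a statistic that is exactly normal under every rule. The following result, proved in Appendix A, shows that such a statistic would have to ignore every adaptively allocated patient.

**Proposition 2.1.** *Consider the normal model with known $\sigma$, and fix the first $r$ allocations. Suppose a test rejects with probability exactly $\alpha$ whenever $\mu_1=\mu_0$, under every rule with this burn-in. Then it is almost surely a function of the first $r$ outcomes.*

A useful universal test must therefore be conservative for some rules. Our aim is to make this effect negligible for well-behaved rules.

### 2.4 Overlapping stages

Fix looks after $u_1\le\dots\le u_J$ patients, where $u_1=0$ is allowed. At look $j$, choose a size $m_{ij}$ for each arm and a weight $w_j\ge0$. These may be any pre-specified functions of the data on the first $u_j$ patients, subject to $\sum_jw_j^2=1$. Starting from $M_{i0}=0$, put
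$$
A_{ij}=\max\{M_{i,j-1},\,n_i(u_j)\},\qquad M_{ij}=A_{ij}+m_{ij}.
$$
On arm $i$, *stage* $j$ consists of the $(A_{ij}+1)$th to $M_{ij}$th patients to receive that arm, whenever they arrive.

A stage is thus defined before any of its outcomes is seen, but possibly before the earlier stages have finished. Different arms may be in different stages at the same time. The stages belong only to the analysis and place no constraint on the randomization.

### 2.5 Adaptive test statistic

Call stage $j$ *complete* for $H_I$ if $n_i(n)\ge M_{ij}$ for all $i\in I\cup\{0\}$. For a complete stage, let $p_j$ be the fixed-sample $p$-value computed from its patients, and define the score $S_j=\Phi^{-1}(1-p_j)$. Fix $b>0$. Put $\tilde S_j=\max(S_j,-b)$ if the stage is complete, and $\tilde S_j=-b$ otherwise. Define
$$
\tilde T_I=\sum_{j=1}^Jw_j\tilde S_j,\qquad \tilde p_I=1-\Phi(\tilde T_I)+J\,\Phi(-b).
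$$

**Theorem 2.2.** *For every $n$, every rule and every $(F_0,\dots,F_h)$ satisfying $H_I$,*
$$
\mathrm{pr}(\tilde p_I\le\alpha)\le\alpha\qquad(0<\alpha<1).
$$
*If the fixed-sample $p$-values are exactly uniform, there is a standard normal variable $T$ such that $\tilde T_I=T$ whenever all stages are complete and no score is below $-b$.*

The proof is in Appendix B. It follows that the closed test based on the $\tilde p_I$ (Marcus et al., 1976) strongly controls the FWER under every rule. So does the Holm (1979) procedure applied to $\tilde p_1,\dots,\tilde p_h$.

A rule that abandons an arm may leave stages incomplete even when the evidence is overwhelming. As a safeguard, one can reject $H_i$ if either $\tilde p_i\le\alpha(1-1/n)$ or the naive $p$-value from all data on arms $0$ and $i$ is at most $\alpha/n^3$. This test is also universal, by a union bound over the at most $n^2$ pairs of sample sizes.

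## 3 Power of the adaptive test

From now on we use the normal model and consider the test of $H_1$. The level $\alpha$ is arbitrary, so the results apply at each of the levels used by the Holm procedure.

### 3.1 Choice of stages

Take a grid $0=u_0<u_1<\dots<u_{J+3}=n$ with spacings $\ell_j=u_j-u_{j-1}$. For a constant $B\ge5$, we require
$$
\tfrac12\le\ell_{j+1}/\ell_j\le2,\qquad \min_j\ell_j\ge B\log n,\qquad \max(\ell_1,\ell_{J+3},J)\le2B\log n. \tag{1}
$$
Such grids exist for large $n$. Start from $\lceil B\log n\rceil$ at both ends, and double the spacing until it first reaches a value $\ell\ge n/\log n$. Then divide the middle into intervals with lengths between $\ell$ and $2\ell$.

At look $j\le J$, forecast $n_i(u_{j+2})$ from the most recent allocation rate, and end stage $j$ at that forecast:
$$
f_{ij}=n_i(u_j)+\left\lfloor\frac{\ell_{j+1}+\ell_{j+2}}{\ell_j}\{n_i(u_j)-n_i(u_{j-1})\}\right\rfloor,\qquad m_{ij}=\max(2,\,f_{ij}-A_{ij}).
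$$
The nominal stage lengths are $\lambda_1=\ell_2+\ell_3$ and $\lambda_j=\ell_{j+2}$ for $j\ge2$. Put $n'=\sum_j\lambda_j=n-\ell_1-\ell_{J+3}$ and $w_j^2=\lambda_j/n'$. Use the one-sided two-sample $t$-test in each stage, and take $b=3(\log n)^{1/2}$. We call the result the *forecast test*. It uses neither the rule nor $\sigma$.

To illustrate the bookkeeping, let $n=180$ and let every spacing be $30$, so that $J=3$. The ranges below number the patients within each arm.

| Look $j$ | $u_j$ | $n_0(u_j)$ | $n_1(u_j)$ | Stage $j$, control | Stage $j$, treatment 1 | $w_j^2$ |
|---|---|---|---|---|---|---|
| 1 | 30 | 10 | 10 | 11–30 | 11–30 | 1/2 |
| 2 | 60 | 19 | 21 | 31–37 | 31–43 | 1/4 |
| 3 | 90 | 28 | 33 | 38–46 | 44–57 | 1/4 |

At the third look the control is still in stage 1, while treatment 1 is in stage 2. Because of this overlap, a moderate forecast error moves patients between stages and does not discard them.

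### 3.2 Regular rules

Write $\|\cdot\|_p$ for the $L^p$ norm. We call a rule *$K$-regular at $\theta$* if there is a probability vector $\rho$, with $\rho_0,\rho_1\ge1/K$, such that under $\theta$
$$
\|\pi_{ki}-\rho_i\|_p\le K(p/k)^{1/2}\qquad(i=0,1;\ k\le n;\ p\ge1). \tag{2}
$$
The limit $\rho$ may depend on $\theta$ and is unknown to the analyst. Complete randomization, $\pi_k\equiv\rho$, is regular. Further examples come from the next result, proved in Appendix E.

**Proposition 3.1.** *After a burn-in of $r$ patients that includes every arm, let $\pi_{k+1}=G(x_k,\hat\mu_k)$. Here $x_k$ is the vector of allocation proportions and $\hat\mu_k$ is the vector of sample means. Suppose that all entries of $G$ are at least $1/K_0$. Suppose also that, for the true $\mu$, some probability vector $\rho$, and all $x$ and $\mu'$,*
$$
|G(x,\mu')-G(x,\mu)|\le K_0|\mu'-\mu|/\sigma,\qquad |G(x,\mu)-\rho|\le K_0|x-\rho|,
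$$
$$
\sum_i(x_i-\rho_i)\{G_i(x,\mu)-\rho_i\}/\rho_i\le0 .
$$
*Then the rule is $K$-regular, with $K$ depending only on $K_0$, $h$ and $r$.*

This covers the plug-in rule $G=\rho(\hat\mu)$ for any Lipschitz target that is bounded away from zero. It also covers mixtures of that rule, given any positive weight, with the doubly-adaptive biased coin $G_i\propto\rho_i(\rho_i/x_i)^\gamma$ of Hu and Zhang (2004). For these mixtures the last condition holds because $G_i/\rho_i$ decreases with $x_i/\rho_i$.

Define
$$
\iota(\rho)=\frac{\rho_0\rho_1}{\rho_0+\rho_1},\qquad \Delta=\frac{\delta_1}{\sigma}\{n\,\iota(\rho)\}^{1/2}.
$$
Our benchmark $\beta^*$ is the greatest power at $\theta$ among tests of $H_1$ that have level $\alpha$ under the rule actually used. These tests may depend on the rule and on $\theta$, and may treat $\sigma,\mu_2,\dots,\mu_h$ as known.

**Theorem 3.2.** *For each $K$ there is a $B_0$ with the following property. Let the grid satisfy (1) with $B\ge B_0$, let the rule be $K$-regular at $\theta$, and let $0<\Delta\le K$. Then the forecast test satisfies*
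$$
\mathrm{pr}_\theta(\tilde p_1\le\alpha)\ \ge\ \beta^*-C\,\frac{\log n}{n},
$$
*where $C$ depends only on $\alpha$, $K$ and $B$.*

The proof is in Appendix C. Regularity is needed only for power. The test keeps its level whether or not (2) holds.

### 3.3 A matching lower bound

**Theorem 3.3.** *Fix $\alpha$, $\Delta>0$ and a probability vector $\rho$ with positive entries. There is a $c>0$ such that the following holds for all large $n$ and every $\theta$ with this value of $\Delta$.*

*(i) Under complete randomization with probabilities $\rho$, the ordinary $z$-test has power $\Phi(\Delta-z_\alpha)+O(1/n)$ at $\theta$.*

*(ii) There is a rule $\pi'$, with $|\pi'_{ki}-\rho_i|\le n^{-1/2}$ for all $k$ and $i$, with this property. Every test of $H_1$ that has level $\alpha$ under $\pi'$ has power at most*
$$
\Phi(\Delta-z_\alpha)-c\,\frac{\log n}{n}
$$
*at $\theta$ under complete randomization. This holds even if $\sigma,\mu_2,\dots,\mu_h$ are known.*

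The proof is in Appendix D. The rule $\pi'$ collects slightly more information when the trial is just short of significance. This is the source of error inflation studied by Proschan and Hunsberger (1995), used here at logarithmically many time scales near the end of the trial.

Part (ii) applies to every universal test. Hence, for $K\ge h+1$, the smallest worst-case shortfall from $\beta^*$ that a universal test can achieve in the setting of Theorem 3.2 has exact order $n^{-1}\log n$. In a fixed design, removing $x=o(n)$ patients lowers the power by an amount of order $x/n$. In the sense of Hodges and Lehmann (1970), universal validity therefore costs a number of patients of order $\log n$.

### 3.4 Bayesian adaptive randomization

Rules driven by posterior probabilities of superiority are generally not regular when the treatment differences are $O(n^{-1/2})$. Their allocation probabilities keep moving, although slowly. The next result, proved in Appendix E, describes the forecast test for rules of this kind.

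**Proposition 3.4.** *Consider a sequence of trials with $\delta_1/\sigma=O(n^{-1/2})$ and $\pi_{k0},\pi_{k1}\ge1/K$. Let the grids satisfy (1), with $\ell^*=\max_j\ell_j=o(n)$. Suppose that for each $c>0$ and $i=0,1$,*
$$
\max\{|\pi_{ki}-\pi_{li}|:\ k,l\ge cn,\ |k-l|\le4\ell^*\}\to0
$$
*in probability. Then there are standard normal variables $\xi_n$ such that*
$$
\tilde T_1=\xi_n+\frac{\delta_1}{\sigma n^{1/2}}\sum_{k=1}^n\iota(\pi_k)^{1/2}+o_p(1).
$$

The drift has the same form as that of the batchwise standardized statistic of Zhang et al. (2020). Here it comes with finite-sample validity and without batching the randomization.

## 4 Discussion

We have shown that finite-sample FWER control requires no restriction on a response-adaptive rule, and no knowledge of it. For regular rules the cost in power is of order $n^{-1}\log n$, and this order is optimal. In particular, the loss that Robertson and Wason observed under fixed unequal randomization can be avoided in large trials.

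The optimality result has limits. It concerns the elementary tests, normal outcomes and regular rules. We do not claim that the Holm procedure is the best way to combine these tests, or that the forecast test is optimal under Bayesian adaptive randomization. We have not determined the best constant multiplying $n^{-1}\log n$.

The constants in our proofs are large, and we report no simulations. In a small trial one would use few stages, include the burn-in as the first stage, and base the quotas on whatever is known about the rule. Theorem 2.2 covers all such choices. As with other combination tests, patients do not all receive the same weight.

## Appendix A: Proof of Proposition 2.1

Suppose the test depends only on the first $k$ patients, where $k>r$. We show that it depends only on the first $k-1$. The result then follows by induction from $k=n$.

Fix $a_1,\dots,a_{k-1}$ and let $x$ denote the corresponding outcomes. Write $\phi_i(x,y)$ for the test when $a_k=i$ and $X_k=y$. Let $\psi_i(x,m)$ be its mean over $y\sim N(m,\sigma^2)$.

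For a measurable set $E$, consider two rules that follow the fixed allocations up to patient $k-1$. The first then chooses arm $i'$. The second chooses arm $i$ if $x\in E$, and arm $i'$ otherwise. When $\mu_1=\mu_0$, both give rejection probability $\alpha$. Since $E$ is arbitrary,
$$
\psi_i(x,\mu_i)=\psi_{i'}(x,\mu_{i'})\quad\text{for almost every }x.
$$
For $i\in\{0,1\}$ and $i'\ge2$, the means $\mu_i$ and $\mu_{i'}$ vary freely. Take rational values and use continuity in the mean. For almost every $x$, all the functions $\psi_i(x,\cdot)$ then equal a single constant $\psi(x)$. Completeness of the normal location family gives $\phi_i(x,y)=\psi(x)$ almost everywhere, for every $i$. ∎

## Appendix B: Proof of Theorem 2.2

We construct the trial from independent variables: uniforms $U=(U_1,\dots,U_n)$, and a sequence $Y_{i1},Y_{i2},\dots$ from $F_i$ for each arm. The allocation $a_k$ is the least $i$ with $U_k\le\pi_{k0}+\dots+\pi_{ki}$. The $l$th patient on arm $i$ has outcome $Y_{il}$. This gives the correct law for the observed data. It also defines $p_j$ and $S_j$ for incomplete stages.

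Let $\mathcal G_j$ be generated by $U$, the data on the first $u_j$ patients, and all $Y_{il}$ with $l\le A_{ij}$. Let $\mathcal G_{J+1}$ be defined in the same way, with $u_{J+1}$ read as $u_J$ and $A_{i,J+1}=M_{iJ}$. These $\sigma$-fields increase. The variables $m_{ij}$ and $w_j$ are $\mathcal G_j$-measurable. The outcomes of stage $j$ are $\mathcal G_{j+1}$-measurable, because $M_{ij}\le A_{i,j+1}$.

**Lemma B.1.** *For $j\le J+1$, given $\mathcal G_j$, the variables $Y_{i,A_{ij}+l}$ $(0\le i\le h,\ l\ge1)$ are independent with distributions $F_i$.*

*Proof.* Fix an integer vector $A$. Run the trial using only $U$ and the $Y_{il}$ with $l\le A_i$, and halt if another outcome is needed. If the run halts within the first $u_j$ patients, then $n_i(u_j)>A_i$ for some $i$, so $(A_{ij})_i\ne A$. Otherwise the run reproduces the data at look $j$, and hence determines $(A_{ij})_i$.

Thus, for $E\in\mathcal G_j$, the event $E\cap\{(A_{ij})_i=A\}$ is determined by $U$ and the $Y_{il}$ with $l\le A_i$. It is therefore independent of the remaining $Y_{il}$. Summing over $A$ proves the lemma. ∎

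By the lemma, the conditional distribution function $Q_j$ of $p_j$ given $\mathcal G_j$ satisfies $Q_j(x)\le x$. Take new independent uniforms $U_j'$ and put
$$
p_j'=Q_j(p_j-)+U_j'\{Q_j(p_j)-Q_j(p_j-)\}\le p_j,\qquad \xi_j=\Phi^{-1}(1-p_j')\ge S_j.
$$
Add $U_1',\dots,U_{j-1}'$ to $\mathcal G_j$. Then $\xi_j$ is standard normal given $\mathcal G_j$, and is $\mathcal G_{j+1}$-measurable. Successive conditioning gives, for all real $s$,
$$
E\exp\Big(s\sum_jw_j\xi_j-\frac{s^2}{2}\sum_jw_j^2\Big)=1.
$$
Since $\sum_jw_j^2=1$, the variable $T=\sum_jw_j\xi_j$ is standard normal.

We have $\tilde S_j\le\max(\xi_j,-b)$ whether or not stage $j$ is complete. Hence $\tilde T_I\le T$ outside an event of probability at most $J\Phi(-b)$. If $\alpha<J\Phi(-b)$, the test never rejects. Otherwise
$$
\mathrm{pr}(\tilde p_I\le\alpha)\le \mathrm{pr}\{1-\Phi(T)\le\alpha-J\Phi(-b)\}+J\Phi(-b)=\alpha .
$$
If the $p_j$ are exactly uniform, then $\xi_j=S_j$, which gives the last assertion. ∎

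## Appendix C: Proof of Theorem 3.2

We use the construction of Appendix B. We may take $\sigma=1$ and, by enlarging $C$, take $n$ large. Put $\epsilon=(n^{-1}\log n)^{1/2}$ and $\iota=\iota(\rho)$. Constants $C$ depend only on $\alpha,K,B$, and constants $C_K$ depend only on $K$. For martingale differences $\zeta_j$ and $p\ge2$ we use the inequality (Rio, 2009)
$$
\Big\|\sum_j\zeta_j\Big\|_p^2\le(p-1)\sum_j\|\zeta_j\|_p^2. \tag{3}
$$

The idea is to show that the test statistic is within about $\epsilon$ of a standardized log-likelihood ratio, even conditionally on lying near its critical value. The loss of power is then of order $\epsilon^2$.

### Step 1: The likelihood ratio

Let $\bar\mu=(\rho_0\mu_0+\rho_1\mu_1)/(\rho_0+\rho_1)$. Let $P$ be the null law obtained from $\theta$ by replacing $\mu_0$ and $\mu_1$ with $\bar\mu$. Expectations and norms refer to $P$ unless marked otherwise. Put
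$$
d_0=-(\iota/n)^{1/2}/\rho_0,\qquad d_1=(\iota/n)^{1/2}/\rho_1,\qquad d_i=0\quad(i\ge2).
$$
Then $\mu_i-\bar\mu=\Delta d_i$ for $i=0,1$. Also $\sum_i\rho_id_i=0$, $n\sum_i\rho_id_i^2=1$ and $nd_i^2\le K$. The rule cancels from the likelihood ratio of the observed data under $\theta$ and $P$, whose logarithm is
$$
\Lambda=\sum_{k=1}^n\Big\{\Delta d_{a_k}(X_k-\bar\mu)-\tfrac12\Delta^2d_{a_k}^2\Big\}. \tag{4}
$$
Since $\sum_k\Delta^2d_{a_k}^2\le K^3$, we have $Ee^{s\Lambda}\le\exp(|s^2-s|K^3/2)$ for real $s$. For any observed variable $V$, the Cauchy–Schwarz inequality gives $E|V|^p\le(E_\theta|V|^{2p}\,Ee^{-\Lambda})^{1/2}$. Hence (2) also holds under $P$, with $C_K$ in place of $K$ on the right.

### Step 2: The stage sizes

From now on $i\in\{0,1\}$. Put $D_{ij}=n_i(u_j)-n_i(u_{j-1})-\rho_i\ell_j$. This is a sum of bounded martingale differences plus a sum of terms $\pi_{ki}-\rho_i$. By (2) and (3),
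$$
\|D_{ij}\|_p\le C_K(p\ell_j)^{1/2},\qquad \|n_i(n)-\rho_in\|_p\le C_K(pn)^{1/2}. \tag{5}
$$
Let $\mathcal E_j$ be the event that, for $i=0,1$,
$$
|D_{il}|\le\frac{\ell_l}{100K}\quad(l\le j),\qquad |\pi_{ki}-\rho_i|\le C_K\Big(\frac{\log n}{k}\Big)^{1/2}\quad(k\le u_j).
$$
For $j\le J$, its indicator $\chi_j$ is $\mathcal G_j$-measurable. Let $\mathcal E$ be the event that $\mathcal E_{J+3}$ holds, that $|n_i(n)-\rho_in|\le C_K(n\log n)^{1/2}$ for $i=0,1$, and that no score is below $-b$. Markov's inequality with $p=6\log n$ shows that, for suitable $C_K$ and $B\ge B_0(K)$,
$$
P(\mathcal E^c)\le Cn^{-4}.
$$

Put $\kappa_j=(\ell_{j+1}+\ell_{j+2})/\ell_j\le6$. Up to rounding errors of at most one,
$$
\begin{aligned}
f_{i,j-1}-n_i(u_j)&=\rho_i\ell_{j+1}-D_{ij}+\kappa_{j-1}D_{i,j-1},\\
f_{ij}-f_{i,j-1}&=\rho_i\ell_{j+2}+(1+\kappa_j)D_{ij}-\kappa_{j-1}D_{i,j-1},\\
n_i(n)-f_{iJ}&=\rho_i\ell_{J+3}+D_{i,J+1}+D_{i,J+2}+D_{i,J+3}-\kappa_JD_{iJ}.
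\end{aligned}\tag{6}
$$
In each line the $D$ terms total at most $13\%$ of the leading term. This holds on $\mathcal E_j$ for the first two lines, and on $\mathcal E$ for the third.

By induction, on $\mathcal E_j$ we have $M_{ij}=f_{ij}$, and $A_{ij}=M_{i,j-1}$ if $j\ge2$. Moreover,
$$
|m_{ij}-\rho_i\lambda_j-e_{ij}|\le1,\qquad \rho_i\lambda_j/2\le m_{ij}\le2\rho_i\lambda_j, \tag{7}
$$
where $e_{i1}=\kappa_1D_{i1}$ and $e_{ij}=(1+\kappa_j)D_{ij}-\kappa_{j-1}D_{i,j-1}$ for $j\ge2$.

On $\mathcal E$ all stages are complete, so $\tilde T_1=T=\sum_jw_jS_j$. The only patients on arms $0$ and $1$ outside the stages are those among the first $u_1$, and at most $C\log n$ after stage $J$.

### Step 3: The stagewise statistics

In stage $j$, put $m_j=m_{0j}+m_{1j}$ and $\nu_j=m_j-2$. Let $t_j$ and $Z_j$ be the two-sample $t$- and $z$-statistics. Let $W_j$ be $m_j^{-1/2}$ times the sum of the outcomes, each centred at $\bar\mu$. Let $(\nu_j+1)\Gamma_j^2$ be $Z_j^2$ plus the residual sum of squares. Then
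$$
Z_j=\Gamma_jg_j,\qquad g_j=t_j\{(\nu_j+1)/(\nu_j+t_j^2)\}^{1/2}.
$$
By Lemma B.1, given $\mathcal G_j$, the variables $S_j$, $W_j$ and $(\nu_j+1)\Gamma_j^2$ are independent. Their laws are $N(0,1)$, $N(0,1)$ and chi-squared on $\nu_j+1$ degrees of freedom.

It follows that $S_j,\dots,S_J$ are independent standard normals, independent of $\mathcal G_j$. In particular, the scores are independent of $U$. Since the later scores are independent of $\mathcal G_{j+1}$, the law of $(W_j,\Gamma_j)$ given $\mathcal G_j$ is unchanged by also conditioning on all the scores.

We need the bound
$$
|g_j-S_j|\le C(1+|S_j|^3)/\nu_j. \tag{8}
$$
It follows from an inequality of Wallace (1959), whose short proof we include. Drop the index $j$. Put $y=\log(1+t^2/\nu)$ and $v=(\nu y)^{1/2}$. The density of $v$ is proportional to $e^{-v^2/2}\{y/(1-e^{-y})\}^{1/2}$. The second factor increases with $y$, and decreases after multiplication by $e^{-y/4}$. Likelihood-ratio ordering therefore gives
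$$
|S|\le v\le\{1-1/(2\nu)\}^{-1/2}|S|.
$$
Now $g^2=(\nu+1)(1-e^{-y})$ and $y-y^2/2\le1-e^{-y}\le y$. Since $g$ and $S$ have the same sign, (8) follows.

Given $\nu_j$, we also have $\|\Gamma_j-1\|_6\le C\nu_j^{-1/2}$ and $|E\Gamma_j-1|\le C/\nu_j$. Hence, conditionally on $\mathcal G_j$ and all the scores,
$$
\|Z_j-S_j\|_6\le\frac{C(1+|S_j|^3)}{\nu_j^{1/2}},\qquad |E(Z_j-S_j)|\le\frac{C(1+|S_j|^3)}{\nu_j}. \tag{9}
$$

The sum of $d_{a_k}(X_k-\bar\mu)$ over a complete stage $j$ equals $\omega_jZ_j+\gamma_jW_j$, where
$$
\omega_j=\Big(\frac{m_{0j}m_{1j}}{n\iota m_j}\Big)^{1/2},\qquad \gamma_j=\frac{d_0m_{0j}+d_1m_{1j}}{m_j^{1/2}}.
$$
Put $r_j=\omega_j-(\lambda_j/n)^{1/2}$. As functions of $(m_{0j},m_{1j})$, both $r_j$ and $\gamma_j$ vanish at $(\rho_0\lambda_j,\rho_1\lambda_j)$. Both have Lipschitz constant at most $C(n\lambda_j)^{-1/2}$ on the box in (7).

On $\mathcal E$, equation (4) becomes
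$$
\Lambda=\Delta(T+R)-\Delta^2/2,\qquad R=R_1+R_2+R_3,
$$
where
$$
\begin{aligned}
R_1&=\{(n'/n)^{1/2}-1\}T-\tfrac12\Delta\sum_id_i^2\{n_i(n)-\rho_in\},\\
R_2&=\sum_{k\text{ in no stage}}d_{a_k}(X_k-\bar\mu),\\
R_3&=\sum_j\chi_j\{r_jS_j+\omega_j(Z_j-S_j)+\gamma_jW_j\}.
\end{aligned}
$$

### Step 4: The remainder

Write $\|\cdot\|_{p,T}$ for the conditional $L^p$ norm given $T$. We show that
$$
\|R1_{\mathcal E}\|_{3,T}\le C\epsilon\qquad\text{when }|T|\le|z_\alpha|+2. \tag{10}
$$
All conditional bounds in this step are for such $T$.

On $\mathcal E$ we have $|R_1|\le C\epsilon$. The part of $R_2$ from the first $u_1$ patients is independent of $T$, and has $L^6$ norm at most $C\epsilon$ by (3). On $\mathcal E$, the rest of $R_2$ is bounded by
$$
Cn^{-1/2}\sum_i\ \max_{s\le C\log n}\Big|\sum_{l=1}^s(Y_{i,M_{iJ}+l}-\bar\mu)\Big|.
$$
This is independent of $T$ by Lemma B.1, and has $L^6$ norm at most $C\epsilon$ by Doob's inequality.

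For $R_3$, we compare the trial with complete randomization. Let $\bar e_{ij}$ be the value of $e_{ij}$ when the same uniforms $U$ are used with the constant probabilities $\rho$. Let $\bar r_j$ be the value of $r_j$ at the point of the box nearest to $(\rho_i\lambda_j+\bar e_{ij})_{i=0,1}$. These are functions of $U$ alone, with $\|\bar e_{ij}\|_6\le C\lambda_j^{1/2}$ and $\|\bar r_j\|_6\le Cn^{-1/2}$.

Given $U$ and $T$, the sum $\sum_j\bar r_jS_j$ is normal, with mean $T\sum_j\bar r_jw_j$ and variance at most $\sum_j\bar r_j^2$. Therefore
$$
\Big\|\sum_j\bar r_jS_j\Big\|_{3,T}\le C(J/n)^{1/2}\le C\epsilon .
$$
On $\mathcal E$, the rest of $R_3$ is $\sum_j\Xi_j$, where
$$
\Xi_j=\chi_j\{(r_j-\bar r_j)S_j+\omega_j(Z_j-S_j)+\gamma_jW_j\}.
$$
Put
$$
x_j=\chi_j(n\lambda_j)^{-1/2}\Big(1+\sum_i|e_{ij}-\bar e_{ij}|\Big),\qquad V_j=\sum_{l\ge j}w_l^2.
$$
Then $\chi_j|r_j-\bar r_j|\le Cx_j$ and $\chi_j|\gamma_j|\le Cx_j+C(n\lambda_j)^{-1/2}\sum_i|\bar e_{ij}|$. We bound $x_j$ in two cases, using $u_{l+1}\le3u_l$ for $l\ge1$.

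*Early looks, $u_j\le n/4$.* Given $\mathcal G_j$, the variable $T$ is normal with variance $V_j\ge1/5$. By Bayes' formula, conditioning on $T$ multiplies probabilities of events in $\mathcal G_j$ by at most $5^{1/2}e^{T^2/2}\le C$. Hence (5) gives
$$
\|x_j\|_{6,T}\le Cn^{-1/2}. \tag{11}
$$

*Late looks, $u_j>n/4$.* Here $e_{ij}$ involves only patients with $u_{j-2}<k\le u_j$, and $u_{j-2}>n/36$. On $\mathcal E_j$ their probabilities $\pi_{ki}$ are within $C\epsilon$ of $\rho_i$. Such a patient contributes to $e_{ij}-\bar e_{ij}$ only if $U_k$ lies within $C\epsilon$ of $\rho_0$ or of $\rho_0+\rho_1$. The number of these $k$ is binomial with mean at most $C\epsilon\lambda_j$, and is independent of $T$. Its $L^6$ norm is at most $C(\epsilon\lambda_j+1)$. Hence
$$
\|x_j\|_{6,T}\le C\{\epsilon w_j+(n\lambda_j)^{-1/2}\}. \tag{12}
$$

Given $T$, each $S_j$ is normal with bounded mean and variance. By (9), (11) and (12), we get $\|\Xi_j\|_{3,T}\le C(n^{-1/2}+\epsilon w_j)$. Applying (3) conditionally on $T$ yields
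$$
\Big\|\sum_j\{\Xi_j-E(\Xi_j\mid\mathcal G_j,T)\}\Big\|_{3,T}\le C(J/n+\epsilon^2)^{1/2}\le C\epsilon .
$$

It remains to bound the conditional means. We have
$$
E(S_j\mid\mathcal G_j,T)=\frac{w_j}{V_j}\sum_{l\ge j}w_lS_l.
$$
Given $T$, the last sum is normal with mean $V_jT$ and variance $V_j(1-V_j)$. So this conditional mean has $\|\cdot\|_{6,T}$ norm at most $Cw_jV_j^{-1/2}$. The term $\gamma_jW_j$ has conditional mean zero. Using the second bound in (9),
$$
\sum_j\|E(\Xi_j\mid\mathcal G_j,T)\|_{3,T}\le C\sum_j\|x_j\|_{6,T}\,w_jV_j^{-1/2}+C\sum_j(n\lambda_j)^{-1/2}.
$$
This is at most $C\epsilon$, by (11), (12) and the following estimates:

- $\sum_j(n\lambda_j)^{-1/2}\le C\epsilon$ by (1), and $w_jV_j^{-1/2}\le1$;
- over the early looks, $\sum_jn^{-1/2}w_jV_j^{-1/2}\le(5J/n)^{1/2}$;
- $\sum_jw_j^2V_j^{-1/2}\le2\sum_j(V_j^{1/2}-V_{j+1}^{1/2})=2$.

This proves (10).

We also need a crude unconditional bound. By (5), (7) and (9), each summand of $R_3$ has $L^6$ norm at most $Cn^{-1/2}$. Thus $\|R1_{\mathcal E}\|_6\le Cn^{-1/2}\log n$. By Markov's inequality, the event $\mathcal E'=\mathcal E\cap\{|R|\le1\}$ has probability at least $1-Cn^{-2}$.

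### Final step

Define $z'$ by $1-\Phi(z')=\alpha-J\Phi(-b)$, so that $|z'-z_\alpha|\le1$. Put $q=\exp(\Delta z'-\Delta^2/2)$. The forecast test is $\phi=1\{\tilde T_1\ge z'\}$, and $E\phi\ge\alpha-Cn^{-4}$. For any test $\psi$ with $E\psi\le\alpha$,
$$
E_\theta\psi-E_\theta\phi\le E\{(\psi-\phi)(e^\Lambda-q)\}+Cn^{-4}.
$$
The complement of $\mathcal E'$ contributes at most $C/n$ to the expectation, by the Cauchy–Schwarz inequality.

On $\mathcal E'$ we have $e^\Lambda-q=q\{e^{\Delta(T-z'+R)}-1\}$. The integrand is therefore non-positive unless $|T-z'|\le|R|$, and in that case it is at most $C|R|$. For $y=|T-z'|\le1$, inequality (10) gives
$$
E\big(|R|\,1_{\mathcal E}\,1\{|R|\ge y\}\mid T\big)\le C\min(\epsilon,\epsilon^3/y^2).
$$
Integrating against the bounded density of $T$ gives at most $C\epsilon^2$. Every test in the definition of $\beta^*$ has $E\psi\le\alpha$, so the theorem follows. ∎

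## Appendix D: Proof of Theorem 3.3

Take $\sigma=1$, and define $P$ and $\Lambda$ as in Appendix C, for complete randomization. Constants $c,C>0$ now depend only on $\alpha,\Delta,\rho$. Put
$$
q=\exp(\Delta z_\alpha-\Delta^2/2),\qquad L=\Lambda-\log q,\qquad v_k=\Delta^2d_{a_k}^2.
$$
The variables $nv_k$ are independent, with a fixed bounded law of mean $\Delta^2$. This law is non-degenerate because $\rho_2>0$. Given the allocations, the terms of (4) are independent $N(-v_k/2,v_k)$ variables.

### Step 1: The benchmark

Given the allocations, $E(e^\Lambda-q)_++q\alpha$ is a bounded function of the allocation proportions. It is smooth near $\rho$, and equals $\Phi(\Delta-z_\alpha)$ at $\rho$. The same is true of the conditional power of the $z$-test. The proportions have mean $\rho$ and variance $O(1/n)$. A second-order Taylor bound therefore proves (i), and also
$$
E(e^\Lambda-q)_++q\alpha=\Phi(\Delta-z_\alpha)+O(1/n). \tag{13}
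$$

### Step 2: The rule

Let $j$ range from a large constant $j_0$ to $\lfloor\frac12\log_2n\rfloor$. Put $k_j=n-2^{j+1}$ and $s_j=(2^j/n)^{1/2}$. Block $j$ consists of the $2^j$ patients following patient $k_j$, and these blocks are disjoint.

Let $L_j$ be the sum of the first $k_j$ terms of (4), minus $\log q$. Let $\eta_j$ be the indicator that the sum of the $v_k$ over block $j$ exceeds its mean, centred to have mean zero. With $g(x)=(1-|x+2|)_+$ and a constant $0<\tau\le1/10$, define
$$
\Omega=\tau n^{-1/2}\sum_j\eta_j\,g(L_j/s_j).
$$
For large $n$ we have $|\Omega|\le1/2$.

Let $\Omega_k$ be the conditional mean of $\Omega$ given the first $k$ patients. Then $\Omega_0=0$, and
$$
\Omega_k=\tau n^{-1/2}\sum_{j:\,k_j<k}g(L_j/s_j)\,E(\eta_j\mid a_1,\dots,a_k).
$$
This does not involve $X_k$. Also $|\Omega_k-\Omega_{k-1}|\le\tau n^{-1/2}$, since patient $k$ lies in at most one block. Define
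$$
\pi'_{ki}=\rho_i\,\frac{1+\Omega_k}{1+\Omega_{k-1}},
$$
where $\Omega_k$ is evaluated at $a_k=i$. These numbers sum to one by the martingale property, and $|\pi'_{ki}-\rho_i|\le n^{-1/2}$. The ratios telescope, so the null law under $\pi'$ has density $1+\Omega$ with respect to $P$.

Let $\phi$ have level $\alpha$ under $\pi'$, so that $E\{\phi(1+\Omega)\}\le\alpha$. Its power under complete randomization is
$$
E(\phi e^\Lambda)\le qE(e^L-1-\Omega)_++q\alpha.
$$
For real $x$ and $y$ we have $(x-y)_+\le x_+-y1\{x>0\}+(|y|-|x|)_+$. With (13), this gives
$$
E(\phi e^\Lambda)\le\Phi(\Delta-z_\alpha)+\frac Cn-qE(\Omega1\{L>0\})+qE(|\Omega|-|e^L-1|)_+. \tag{14}
$$

### Step 3: The linear term

Put $N_j=\sum_{k>k_j}v_k$, so that $N_j\le Cs_j^2$. Given the first $k_j$ patients and all allocations, the probability that $L>0$ is $f(L_j,N_j)$, where $f(y,v)=\Phi(yv^{-1/2}-v^{1/2}/2)$. For $-3s_j\le y\le-s_j$,
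$$
\frac{\partial f}{\partial v}=\Phi'(yv^{-1/2}-v^{1/2}/2)\,\frac{2|y|-v}{4v^{3/2}}.
$$
For large $n$ this is non-negative over the whole range of $N_j$. It is at least $c/s_j^2$ on the part of that range where $v\ge\Delta^2s_j^2/2$.

Redraw the allocations of block $j$ independently, to obtain $\eta_j'$ and $N_j'$. Then
$$
E\{\eta_jf(y,N_j)\}=\tfrac12E\big[(\eta_j-\eta_j')\{f(y,N_j)-f(y,N_j')\}\big],
$$
and the integrand is non-negative. For $j_0$ large, the central limit theorem shows that the following three independent events hold together with probability at least $c$:

- the original block sum exceeds its mean by $2^{j/2}/n$;
- the redrawn block sum does not exceed its mean;
- the last $2^j$ patients contribute at least $\Delta^2s_j^2/2$ to $N_j$.

Hence $E\{\eta_jf(y,N_j)\}\ge c\,2^{j/2}/(ns_j^2)=c/(s_jn^{1/2})$.

Given the allocations, $L_j$ is normal with bounded mean. Its variance lies in $[c,C]$ with probability at least $1/2$. Thus $Eg(L_j/s_j)\ge cs_j$. The pair $(\eta_j,N_j)$ is independent of $L_j$, so summing over $j$ gives
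$$
E(\Omega1\{L>0\})\ge c\,\tau\,\frac{\log n}{n}. \tag{15}
$$

### Step 4: The quadratic term

Let $\Lambda_j=L-L_j$ be the contribution of the patients after $k_j$. Put
$$
\Omega^0=\tau n^{-1/2}\sum_j\eta_j\,g(-\Lambda_j/s_j).
$$
As $g$ has Lipschitz constant one, $|\Omega-\Omega^0|\le\tau|L|\sum_j2^{-j/2}\le|L|/4$. Also $|e^L-1|\ge|L|/2$ whenever $|e^L-1|\le1/2$. Therefore
$$
(|\Omega|-|e^L-1|)_+\le(|\Omega^0|-|L|/4)_+.
$$
Condition on all allocations and on the outcomes in the second half of the trial. This fixes $\Omega^0$ and leaves $L$ normal. Its variance is at least $c$, outside an event of probability at most $e^{-cn}$. Integrating over $L$ gives
$$
E(|\Omega^0|-|L|/4)_+\le CE(\Omega^0)^2+e^{-cn}.
$$

Jointly with the allocations, $(\Lambda_j)_j$ has the same law as $(\mathcal W(N_j)-N_j/2)_j$, where $\mathcal W$ is a Brownian motion independent of the allocations. Use this representation, and put $\bar g_j=g\{-\mathcal W(EN_j)/s_j\}$. Since $E|N_j-EN_j|\le C2^{j/2}/n$,
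$$
\|g(-\Lambda_j/s_j)-\bar g_j\|_2\le C(2^{-j/4}+s_j),
$$
and these errors have a bounded sum. The $\eta_j$ are independent, centred, bounded by one and independent of $\mathcal W$. Hence $E(\sum_j\eta_j\bar g_j)^2\le\log_2n$. It follows that
$$
E(|\Omega|-|e^L-1|)_+\le C\tau^2\,\frac{\log n}{n}+e^{-cn}. \tag{16}
$$
The constants in (15) and (16) do not depend on $\tau$. Substitute these bounds in (14) and choose $\tau$ small enough that $C\tau\le c/2$. This proves (ii). ∎

## Appendix E: Proofs for particular classes of rules

### E.1 Proof of Proposition 3.1

By Azuma's inequality, $n_i(k)\ge k/(2K_0)$ outside an event of probability at most $Ce^{-ck}$. The martingale $n_i(k)(\hat\mu_{ki}-\mu_i)/\sigma$ is sub-Gaussian with variance parameter $k$. Since $G$ is bounded and Lipschitz in the means, $\zeta_k=G(x_k,\hat\mu_k)-G(x_k,\mu)$ satisfies $\|\zeta_k\|_p\le C(p/k)^{1/2}$.

Note that $\rho=G(\rho,\mu)$ has entries at least $1/K_0$. Use the inner product $\langle x,y\rangle=\sum_ix_iy_i/\rho_i$, and put $D_k=k(x_k-\rho)$. After the burn-in,
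$$
D_{k+1}-D_k=\{G(x_k,\mu)-\rho\}+\zeta_k+\eta_{k+1},
$$
where the $\eta_k$ are bounded martingale differences. The last assumption of the proposition gives
$$
|D_{k+1}|^2\le|D_k|^2+2\langle D_k,\zeta_k\rangle+2\langle D_k,\eta_{k+1}\rangle+C.
$$
For $p\ge4$, put $y=\max_{l\le k}\|D_l\|_p$. Sum the last inequality and take $L^{p/2}$ norms, using (3) for the martingale terms. We obtain $y^2\le Ck+Cy(pk)^{1/2}$, so $y\le C(pk)^{1/2}$. Hence
$$
\|\pi_{k+1}-\rho\|_p\le\|\zeta_k\|_p+C\|D_k\|_p/k\le C(p/k)^{1/2}.
$$
Enlarging the constant covers $p<4$ and the burn-in. ∎

### E.2 Proof of Proposition 3.4

Fix a small $c>0$. By Azuma's inequality and (1), the observed allocation rate in each grid interval differs from the average of $\pi_{ki}$ over that interval by $o_p(1)$, uniformly over the intervals.

Consider the $j$ with $u_{j-2}\ge cn$. The identities (6) hold with $\rho_i$ replaced by $\pi_{u_j,i}$, and the $D$ terms are then uniformly $o_p(\ell_j)$. So, with probability tending to one,
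$$
f_{i,j-1}\ge n_i(u_j),\qquad f_{ij}-f_{i,j-1}=\lambda_j\{\pi_{u_j,i}+o_p(1)\},\qquad f_{iJ}\le n_i(n).
$$
For all $j$ we have $M_{ij}=\max(A_{ij}+2,f_{ij})$. Induction gives $M_{ij}\le n_i(u_j)+2\ell^*+2j$, so the excess $M_{ij}-f_{ij}$ is non-negative and $o(n)$. Once $u_{j-2}\ge cn$, the excess falls by at least $\lambda_j/(2K)$ at each stage until it reaches zero, where it stays. Hence, with probability tending to one, all stages are complete and $m_{ij}=\lambda_j\{\pi_{u_j,i}+o_p(1)\}$ uniformly for $u_j\ge2cn$.

By Lemma B.1, the stagewise $z$-statistics satisfy
$$
\sum_jw_jZ_j=\xi_n+\frac{\delta_1}{\sigma}\sum_jw_j\Big(\frac{m_{0j}m_{1j}}{m_{0j}+m_{1j}}\Big)^{1/2},
$$
where $\xi_n$ is exactly standard normal. The stages with $u_j<2cn$ contribute $O(c)$ to the last term, by the Cauchy–Schwarz inequality. The remaining stages give the drift in the proposition, up to $O(c)+o_p(1)$. Now let $c\to0$.

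It remains to replace the $z$-statistics by the scores. Consider the null law obtained by setting $\mu_1=\mu_0$. As in Step 1 of Appendix C, the likelihood ratio of the observed data and its reciprocal have bounded moments. The two laws are therefore mutually contiguous, and the statements about stage sizes also hold under this null law.

Under the null law, the $Z_j-S_j$ are martingale differences. By (9), their conditional variances are at most $C/\nu_j$. Hence
$$
E\Big\{\sum_jw_j(Z_j-S_j)\Big\}^2\le C\sum_jw_j^2E(1/\nu_j)\to0 .
$$
The probability that some score is below $-b$ also tends to zero. On the event that all stages are complete, these quantities are functions of the observed data. Contiguity therefore gives $\tilde T_1=\sum_jw_jZ_j+o_p(1)$ under the original law. ∎
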